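\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lc}{lc}
\newcommand{\g}{\mathfrak g}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\K}{\mathsf K}
\newcommand{\sS}{\mathsf S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}

\title{The Jordan type of a generic nilpotent matrix commuting with a given matrix in a classical Lie algebra}
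\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a nilpotent element of Jordan type $P$ in $\g=\fgl_n$, $\fsp_n$ or $\fso_n$, and let $Q_\g(P)$ be the Jordan type of a generic nilpotent element of $\g$ commuting with $B$. For $\fgl_n$, Iarrobino and Khatami gave a lower bound for this partition, and Basili showed that the bound is exact. We determine $Q_\g(P)$ for all three families and all $P$, excluding only characteristic two for $\fsp_n$ and $\fso_n$. It follows that the map $Q_\g$ is idempotent. This solves two problems of Panyushev for the classical Lie algebras.\footnote{{\bf keywords}: Jordan type, nilpotent orbit, centralizer, classical Lie algebra, partition.}
\end{abstract}

\section{Introduction}

Let $V$ be a vector space of dimension $n$ over an algebraically closed field $\mathsf k$, and let $\g$ be one of $\fgl(V)$, $\fsp(V)$, $\fso(V)$. In the last two cases we assume $\operatorname{char}\mathsf k\ne2$. Let $B\in\g$ be nilpotent of Jordan type $P=(\ldots,i^{n_i},\ldots)$.

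We recall some standard facts \cite[\S\S1,3]{Jan}. The multiplicity $n_i$ must be even for odd $i$ in $\fsp$, and for even $i$ in $\fso$. The partition $P$ determines $B$ up to conjugation by $GL(V)$, $Sp(V)$ or $O(V)$. The centralizer of $B$ is the direct sum of an ideal of nilpotent elements and a product of classical Lie algebras, one for each $i$. The $i$-th factor is $\fgl_{n_i}$ when $\g=\fgl$. Otherwise it is $\fsp_{n_i}$ if $n_i$ is required to be even, and $\fso_{n_i}$ if not. Hence the variety $\mathcal N_B$ of nilpotent elements of $\g$ commuting with $B$ is irreducible. We write $Q_\g(P)$ for the Jordan type of its generic element. This type dominates all the others that occur in $\mathcal N_B$, and it does not change when $\mathsf k$ is enlarged. D.~Panyushev asked the following, for any simple Lie algebra.

\begin{question}\cite[Problems 1 and 2]{Pan}\label{panquest}
Describe $Q_\g(P)$ in terms of $P$. Is $Q_\g(Q_\g(P))=Q_\g(P)$?
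\end{question}

For $\fgl_n$ the answers are known. P.~Oblak found the largest part of $Q_{\fgl}(P)$ \cite{Obl} and proposed a recursion for the other parts. L.~Khatami identified its output with a partition $\lambda_U(\mathcal D_P)$ defined by certain chains in a poset $\mathcal D_P$ \cite{Kh1}. The main theorem of A.~Iarrobino and L.~Khatami \cite{IK} is the inequality $Q_{\fgl}(P)\ge\lambda_U(\mathcal D_P)$. R.~Basili proved equality, and J.~Irving, T.~Ko\v{s}ir and M.~Mastnak gave a second proof using the Burge correspondence.

\begin{theorem}\cite{Bas,IKM}\label{basthm}
$Q_{\fgl}(P)=\lambda_U(\mathcal D_P)$.
\end{theorem}

The idempotence of $Q_{\fgl}$ is due to T.~Ko\v{s}ir and P.~Oblak \cite{KO}. For the other types, Panyushev determined in characteristic zero the orbits fixed by $Q_\g$, which he called \emph{self-large}. To our knowledge both parts of Question~\ref{panquest} have remained open for $\fsp_n$ and $\fso_n$.

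\subsection{An exact formula for $Q_\g(P)$.}

We attach to $(\g,P)$ a weighted tree $\Gamma$, which is a path with some short branches. A greedy matching process on $\Gamma$ produces integers $k_1\ge\cdots\ge k_r\ge1$ and $w_1,\ldots,w_r$. The branches determine a sequence $d_1\le d_2\le\cdots$, obtained from $0,1,2,\ldots$ by repeating one term for each branch (Definition~\ref{datadef}). For $J\subset\{1,\ldots,r\}$ put
\begin{equation}\label{Weq}
W(J)=\sum_{j\in J}w_j-2\sum_{l,j\in J,\ l<j}(k_j-1)-\pi(J),\qquad W_s=\max_{|J|=s}W(J).
\end{equation}
Here $\pi(J)=0$ for $\fgl$ and $\fsp$. For $\fso$, $\pi(J)$ is the number of even integers that occur an odd number of times among the $k_j$, $j\in J$. We prove

\medskip\noindent
{\bf Theorem \ref{mainthm}.} \emph{Let $\g$ be $\fgl_n$, $\fsp_n$ or $\fso_n$. The parts of $Q_\g(P)$ are the positive terms of the weakly decreasing sequence}
\begin{equation}\label{qeq}
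q_s=W_s-W_{s-1}-2d_s,\qquad 1\le s\le r.
\end{equation}

For $\fgl_n$ this is another expression for the partition of Theorem~\ref{basthm}, which we do not use. The symplectic and orthogonal cases are new. We deduce that $Q_\g$ is idempotent and find its image (Corollary~\ref{idemcor}).

For the proof we regard $V$ as a module over $\mathsf k[[x,t]]$, with $x$ acting as a generic $A\in\mathcal N_B$ and $t$ as $B$, and we present it by a Hermitian matrix $M$ indexed by $\Gamma$. For general $M$ the curve $\det M=0$ has $r$ smooth components $t=t_j(x)$, where $t_j$ has order $k_j$. The Jordan type of $A$ is given by the minors of a Gram matrix of residues along these components. We bound the poles of the minors in Proposition~\ref{upperprop}. In Proposition~\ref{lowerprop} we show that a sparse matrix $M_0$ attains the bounds. The idea of using a sparse matrix and isolating one term of a determinant comes from \cite{IK}. The $w_j$ are analogues of Oblak's chain lengths, and the maximum in \eqref{Weq} has the shape of the ultradiscrete tau functions of \cite{KSY}.

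The next example shows that $Q_\g(P)$ need not be the largest Jordan type of $\g$ dominated by $Q_{\fgl}(P)$.

\begin{example}
The partition $P=(3,3)$ occurs in all three algebras. We have $Q_{\fgl}(P)=(6)$, which is a symplectic partition. However, $Q_{\fsp}(P)=(4,2)$ and $Q_{\fso}(P)=(3,3)$; see Example~\ref{finalex}.
\end{example}

\subsection{Remaining questions.}

We do not treat the exceptional Lie algebras, or $\fsp_n$ and $\fso_n$ in characteristic two. For $\fgl_n$ the fibres of $Q_\g$ are described by the Box Theorem \cite{IKM}; the surveys \cite{Kh2,Kos} discuss this and related work.

\begin{question}
What are the fibres of $Q_{\fsp}$ and $Q_{\fso}$?
\end{question}

\section{The tree $\Gamma$ and the space $\mathcal F$.}

Put $\iota=0$ for $\fgl$, and $\iota=1$ for $\fsp$ and $\fso$.

\subsection{The tree $\Gamma$ and its tilings.}

The \emph{site levels} are the positive even integers for $\fso$, and the positive odd integers for $\fgl$ and $\fsp$. Fix a site level $N$ such that $N-2$ exceeds every part of $P$.

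\begin{definition}
Each vertex $p$ of $\Gamma$ is a \emph{site} or a \emph{node}, and has a \emph{level} $\lambda_p$ and a \emph{weight} $\mu_p$. Call $i$ a \emph{branch level} if $\iota=1$, $i$ is not a site level, and $n_i$ is positive and even.
\begin{enumerate}[a.]
\item The \emph{spine} has a site of weight $n_i$ at each site level $i\le N$. It has a node of weight $n_i-1$ at each branch level, and a node of weight $n_i$ at each remaining level with $n_i>0$. These vertices are joined into a path in order of level. We write $o$ for the highest of them, $o'$ for the lowest, and $p^+,p^-$ for the spine vertices just above and just below $p$.
\item Number the branch levels $b=1,\ldots,m$ from the top. If $i$ is the $b$-th of them, let $c_b$ be the spine site of level $i+1$. The $b$-th \emph{branch} consists of a node $a_b$ of level $i$ and weight $1$, joined to $c_b$, and a site $a_b^*$ of level $i+1$ and weight $0$, joined to $a_b$. We call $a_b^*$ a \emph{tip}.
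\end{enumerate}
For $p$ on the spine, $\Gamma_p$ is the component of $o$ in $\Gamma-p$, and $\Gamma_o=\emptyset$. We put $\Gamma_{a_b}=\Gamma_{a_b^*}=\Gamma_{c_b}$.
\end{definition}

The number of sites on an edge equals the difference of the levels of its ends. If $\iota=1$, sites have even weight and nodes have odd weight.

\begin{definition}
A \emph{tile} is an edge or a single site; the latter is called a \emph{loop}. A \emph{tiling} of a subgraph $\Gamma'$ is a set of disjoint tiles in $\Gamma'$. Its \emph{defect} is the total weight of the uncovered vertices plus $\iota$ times the number of loops. For $\kappa>0$, its \emph{$\kappa$-cost} is its defect plus $\kappa$ times the number of sites it covers. Let $F_\kappa(\Gamma')$ be the least $\kappa$-cost, and call a tiling \emph{$\kappa$-optimal} if it attains this. Put
\[
h_\kappa(p)=F_\kappa(\Gamma_p)-\#\{b\mid a_b\in\Gamma_p\},\qquad h(p)=h_1(p).
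\]
\end{definition}

An optimal tiling has no tile of weight zero. So it does not cover $o$, and it has no loop at a tip.

\begin{lemma}\label{shiftlem}
Let $\Gamma'$ be $\Gamma$ or one of the $\Gamma_q$, and let $\cM$ be a tiling of $\Gamma'$.
\begin{enumerate}[a.]
\item Suppose that $\cM$ covers neither $o$ nor the spine vertex $p\ne o$. Then some tiling with no more loops covers $p$, every vertex covered by $\cM$, and at most one other vertex, whose level exceeds $\lambda_p$.
\item Suppose that $\cM$ is $\kappa$-optimal and that $p$ contributes to its defect. Then some tiling of smaller defect covers the sites of $\cM$ and exactly one more site, whose level is at least $\lambda_p$.
\item For $\kappa\ge1$, $F_\kappa(\Gamma')$ is unchanged if single nodes are also allowed as tiles, at cost $\kappa$ each. We call these \emph{node loops}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Join $p$ to $p^+$, and discard the old tile at $p^+$ if there is one. If that tile was $\{c_b,a_b\}$, join $a_b$ to its tip, discarding any loop there. If it was $\{p^+,p^{++}\}$, repeat the construction at $p^{++}$, which is not $o$. Otherwise stop.

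(b) Cover an uncovered site by a loop, an uncovered branch node by the edge to its tip, and an uncovered spine node by (a). If $p$ carries a loop, remove it and apply (a). In each case the defect drops and at most one site is added. By optimality a site is added.

(c) Take a minimizer with the fewest node loops; it does not cover $o$. A node loop at $a_b$ could be deleted, since $\mu_{a_b}=1\le\kappa$. A node loop on the spine could be removed by the construction in (a), at no extra cost. So there are none.
\end{proof}

Put $\varphi_\kappa(p)=\min(\mu_p,\kappa+\iota)$ for a site and $\varphi_\kappa(p)=\min(\mu_p,\kappa)$ for a node. Part (c) says that for $\kappa\ge1$
\begin{equation}\label{matcheq}
F_\kappa(\Gamma')=\min_{\text{matchings of }\Gamma'}\Big(\kappa\cdot\#\{\text{matched sites}\}+\sum_{p\text{ unmatched}}\varphi_\kappa(p)\Big).
\end{equation}

\subsection{The integers $k_j$, $w_j$ and $d_j$.}

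For a set $T$ of sites, let $D(T)$ be the least defect of a tiling of $\Gamma$ whose set of covered sites is $T$.

\begin{definition}\label{datadef}
Start from $T=\emptyset$. While $D(T)>0$, perform a \emph{step}: replace $T$ by a set $T'\supset T$ having one or two more sites, for which the \emph{gain}
\[
k=\big(D(T)-D(T')\big)/|T'\setminus T|
\]
is largest. In case of a tie, prefer one site to two. Among single sites prefer the higher level, and prefer $c_b$ to $a_b^*$. Break other ties arbitrarily.

Let $p_1,\ldots,p_r$ be the sites in the order they are added, the higher one first in a double step. Let $k_j$ be the gain of the step that adds $p_j$, and put
\begin{equation}\label{weq}
w_j=\mu_{p_j}+(\lambda_{p_j}-1)k_j+2h_{k_j}(p_j).
\end{equation}
Let $d_1\le d_2\le\cdots$ be the list $h(c_1),\ldots,h(c_m),0,1,2,\ldots$ arranged in increasing order.
\end{definition}

\begin{lemma}\label{steplem}
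We have $k_1\ge\cdots\ge k_r\ge1$. A step $T\to T'$ of gain $k$ has the following properties.
\begin{enumerate}[a.]
\item Both $T$ and $T'$ are site sets of $k$-optimal tilings.
\item In a double step, $\iota=1$ and both new sites have weight $k$. Thus $k$ is even and both sites lie on the spine. In a single step with $\iota=1$, $k$ is odd.
\item If the step adds $a_b^*$, then $k=1$, and $T$ is the site set of a $1$-optimal tiling that contains $\{c_b,c_b^-\}$. Moreover $|T|\ge h(c_b)+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given two $\kappa$-optimal tilings, the tiles that belong to just one of them form disjoint alternating paths, possibly with loops at their ends. Exchanging the two tilings along one path preserves the sum of their costs, so both remain optimal. It changes the covered vertices only at the ends of the path.

(a) Suppose that $T$ is optimal for some $\kappa$, as $\emptyset$ is for large $\kappa$, and that $D(T)>0$. By Lemma~\ref{shiftlem}b, $T$ is not optimal for any $\kappa<1$. At the least $\kappa$ for which it is optimal, a set of greater cardinality is optimal too. One exchange then gives an optimal set consisting of $T$ and one or two more sites. So the largest gain is this $\kappa$. By induction we obtain (a) and the inequalities.

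(b) In a double step no single site has gain $k$. So one alternating path joins the two new sites $p,p'$, and $2k=\mu_p+\mu_{p'}$. Adding a loop at $p$ or at $p'$ shows that $\mu_p-\iota<k$ and $\mu_{p'}-\iota<k$. Hence $\iota=1$ and $\mu_p=\mu_{p'}=k$. The last assertion holds because $D(T)\equiv D(\emptyset)+|T|\pmod 2$ when $\iota=1$.

(c) An optimal tiling for $T'$ contains $\{a_b,a_b^*\}$. Removing this tile raises the defect by one. So $k=1$, and the resulting tiling $\cM$ is $1$-optimal. Suppose that $\{c_b,c_b^-\}\notin\cM$. Join $c_b$ to $a_b$, discarding any old tile at $c_b$, and apply Lemma~\ref{shiftlem}a if this uncovers $c_b^+$. The defect drops, and at most one site is added, which is $c_b$ or a higher site. This contradicts optimality or the rule for ties.

Thus $\cM$ restricts to a $1$-optimal tiling of $\Gamma_{c_b}$. The restriction has defect zero, by Lemma~\ref{shiftlem}b and the rule for ties. So it covers $F_1(\Gamma_{c_b})=h(c_b)+b-1$ sites. The set $T$ contains these and $c_b$.
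\end{proof}

\subsection{The module $V(M)$ and the form $\Phi$.}

Let $\K\supset\mathsf k$ be a field and $\sS=\K[[x,t]]$. Put $\bar f(x,t)=f(-x,-t)$ if $\iota=1$, and $\bar f=f$ if $\iota=0$. Put $\varepsilon=-1$ for $\fsp$ and $\varepsilon=1$ otherwise. We write $\ord$ and $\lc$ for the order and the leading coefficient of an element of $\K((x))$. We write $\ord_\kappa$ for the order on $\sS$ in which $x$ has weight $1$ and $t$ has weight $\kappa$.

Take a free $\sS$-module $E$ whose basis vectors $v_p$ have levels $\lambda_p\ge1$, and let $t^\lambda=\mathrm{diag}(t^{\lambda_p})$. Call a matrix $M$ over $\sS$ \emph{Hermitian} if $H=t^{-\lambda}M$ satisfies $\bar H^{\mathsf T}=\varepsilon H$. Then $t^{\lambda_p-\lambda_q}$ divides $M_{pq}$ whenever $\lambda_p>\lambda_q$. Let $M^{(i)}$ be the diagonal block of level $i$, evaluated at $t=0$. We say that $M$ has \emph{type $P$} if $\ord\det M^{(i)}=n_i$ for all $i$. In this case put
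\[
L=E/ME,\qquad V(M)=E/(ME+t^\lambda E),\qquad G=\bar t^{\,-\lambda}M^{-1},
\]
and let $Q(M)$ be the Jordan type of $x$ on $V(M)$. Note that $\bar G^{\mathsf T}=\varepsilon G$.

\begin{lemma}\label{gramlem}
Let $M$ be Hermitian of type $P$.
\begin{enumerate}[a.]
\item $Q(M)$ is a partition of $n$, and $Q(M)\le Q_\g(P)$.
\item Suppose that $\det M$ is a unit times $\prod_{j=1}^r(t-t_j)$, with distinct nonzero $t_j\in x\K[[x]]$. Then each summand of
\[
\Phi(u,v)=\sum_{j=1}^r\Res_{t=t_j}\bar u^{\mathsf T}Gv\ \in\K((x))
\]
is well defined on $L$. Let $-\sigma_s(M)$ be the least order of an $s\times s$ minor of the Gram matrix of $\Phi$ on a set of $\K[[x]]$-generators of $L$. Then the differences $\sigma_s(M)-\sigma_{s-1}(M)$, $1\le s\le r$, decrease weakly, and the positive ones are the parts of $Q(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix $M$ acts on the free $\K[[x]]$-module $\tilde V=E/t^\lambda E$. On $t^j\tilde V/t^{j+1}\tilde V$ it is block triangular, with diagonal blocks $M^{(i)}$, $i>j$. Hence $\dim V(M)/t^jV(M)=\sum_i\min(i,j)n_i$, and $t$ has Jordan type $P$.

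The pairing $\Res_{t=0}\bar u^{\mathsf T}\bar t^{\,-\lambda}v$ is perfect on $\tilde V$. Therefore $\Psi(u,v)=\Res_{t=0}\bar u^{\mathsf T}Gv$, computed in $\K((x))((t))$, induces a nondegenerate pairing on $V(M)$ with values in $\K((x))/\K[[x]]$. When $\iota=1$, $\Res_{x=0}\Psi$ is a nondegenerate $\varepsilon$-symmetric form for which $x$ and $t$ are skew. This gives (a).

(b) The matrices $GM$ and $\bar M^{\mathsf T}G$ have poles only at $t=0$, so the residues at the $t_j$ descend to $L$. Write $\bar u^{\mathsf T}Gv=f/(t^e\prod(t-t_j))$ with $f\in\sS$. Weierstrass division of $f$ by the denominator shows that $\Phi+\Psi$ takes values in $\K[[x]]$. So $V(M)$ is isomorphic to the $\K[[x]]$-span of the columns of the Gram matrix, with entries read modulo $\K[[x]]$. The Gram matrix has rank at most $\dim L[1/x]=r$, and its Smith normal form gives the result.
\end{proof}

The dimension of $V(M)/x^jV(M)$ is upper semicontinuous in $M$. So among matrices of type $P$, the partition $Q(M)$ can only decrease under specialization.

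\subsection{The space $\mathcal F$.}

\begin{definition}
Let $\mathcal F$ be the linear space of Hermitian matrices $M$, indexed by the vertices of $\Gamma$, such that
\begin{enumerate}[i.]
\item $M_{pp}\in(x^{\mu_p},t)$ for all $p$;
\item for $p\neq q$, $M_{pq}=0$ unless $\{p,q\}$ is an edge, a pair of branch nodes, or a pair $\{a_b,c_b^-\}$;
\item the two entries at $\{a_b,c_b^-\}$ lie in $(x^\mu,t)$, where $\mu$ is the weight of $c_b^-$.
\end{enumerate}
\end{definition}

For $M\in\mathcal F$ we have $\ord\det M^{(i)}\ge n_i$. Also $\ord_\kappa M_{pp}\ge\varphi_\kappa(p)$ for $\kappa\ge1$, because when $\iota=1$ the diagonal entry at a site is an even power series.

\begin{proposition}\label{normalprop}
There is $M_1\in\mathcal F$ of type $P$, defined over $\mathsf k$, with $Q(M_1)=Q_\g(P)$.
\end{proposition}

\begin{proof}
Let $A\in\mathcal N_B$ be generic, and for $\iota=1$ let $\langle\ ,\ \rangle$ be the form defining $\g$. For $\fgl$ we use an observation of \cite{KO}. The matrix $A$ has a single Jordan block on $V/BV$ and on $\ker B$, so $V$ is a cyclic $\mathsf k[A,B]$-module with simple socle. Hence $V$ has a nondegenerate symmetric form $\langle\ ,\ \rangle$ for which $A$ and $B$ are self-adjoint.

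Choose generators $v_p$ of the Jordan blocks of $B$, of sizes $\lambda_p$, and put
\[
H_{pq}=\sum_{j\ge0}\langle v_p,B^j(x-A)v_q\rangle\,t^{-j-1},\qquad M=t^\lambda H.
\]
Then $M$ is Hermitian. On $\tilde V=V[[x]]$ it acts as $x-A$ followed by an automorphism, so $V(M)\cong V$. The component of $A$ in each classical factor of the centralizer is a regular nilpotent element. So the nontrivial elementary divisors of $M^{(i)}$ are $x^{n_i-1},x$ at a branch level, and $x^{n_i}$ at any other level.

We may change basis within a level. We may also replace $v_q$ by $v_q+fv_p$, where $p\ne q$ and $f\in t^{\max(0,\lambda_p-\lambda_q)}\sS$. These congruences of $H$ preserve $V(M)$, and those between different levels preserve each $M^{(i)}$.

In each level, split off a complement to the radical of the constant term of $M^{(i)}$, and discard it. It is an invertible block, so $V(M)$ does not change. One vector remains in each level that occurs in $P$, except that two remain in a branch level. In the latter case $M^{(i)}/x$ has a nonzero symmetric constant term, so we can diagonalize $M^{(i)}$, with entries of orders $1$ and $n_i-1$. Now adjoin a diagonal entry $1$ for each site of weight zero. The matrix is then indexed by $\Gamma$ and satisfies (i). The tips are orthogonal summands and will remain so.

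Next go down the spine. At $p\ne o'$, first make $M_{p^-p}$ a unit by adding a general constant to it, and adjust $M_{pp^-}$ to keep $M$ Hermitian. By semicontinuity and Lemma~\ref{gramlem}a we still have $Q(M)=Q_\g(P)$. Then, for each spine vertex $q$ below $p^-$, clear $H_{pq}$ by adding a multiple of $v_{p^-}$ to $v_q$. At the end the spine part of $M$ is tridiagonal, with units below the diagonal.

Finally, fix $b$. For the spine vertices $p$ above $c_b$, from the top down, clear $H_{pa_b}$ by adding a multiple of $v_{p^-}$ to $v_{a_b}$. For those below $c_b^-$, from the bottom up, clear it with a multiple of $v_{p^+}$. This gives (ii). The only one of these operations within a level adds a multiple of $v_{c_b^-}$ to $v_{a_b}$, so (i) and (iii) hold.
\end{proof}

\begin{lemma}\label{detlem}
If $M\in\mathcal F$ and $\kappa\ge1$, then $\ord_\kappa\det M\ge F_\kappa(\Gamma)$.
\end{lemma}

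\begin{proof}
Consider the term of a permutation. Along a cycle the total rise in level equals the total fall. So the order of the term is at least the sum of the following charges:
\begin{itemize}
\item $\varphi_\kappa(p)$ for a fixed point $p$;
\item $\kappa|\lambda_p-\lambda_q|/2$ for an arrow $p\to q$ between different levels;
\item $\varphi_\kappa(c_b^-)$, which is at least $1$, for an arrow between $a_b$ and $c_b^-$.
\end{itemize}
The arrows along edges of $\Gamma$ are together charged $\kappa$ for each site that is not fixed. We construct a matching whose cost in \eqref{matcheq} is at most the total charge.

A nontrivial cycle that contains a tip, or contains no branch node, is an edge; we put it in the matching. Any other nontrivial cycle consists of branch nodes and intervals of the spine. A branch node entered from another branch node has an arrow of charge at least $1=\varphi_\kappa(a_b)$, which pays for it.

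Now take an interval, followed in its cycle by the branch node $a$. If its last vertex is a site, match that site with $a$. If its last vertex is a node, the arrow to $a$ pays for $a$. Match the other vertices of the interval in consecutive pairs, working backwards. At most the first vertex is left over. If it is a node, the arrow entering it pays for it. If it is a site, match it with the preceding branch node. These choices do not conflict, since here $a_b$ is only ever matched with $c_b$.
\end{proof}

\begin{lemma}\label{deglem}
We have $h(c_1)<\cdots<h(c_m)$. Put $\rho(q)=h(q^-)$ for spine vertices $q\ne o'$, and put $\rho(a_b)=h(c_b)+1$, $\rho(a_b^*)=h(c_b)$. Then
\[
\ord_1M_{pq}+h(p)\ge\rho(q)\qquad\text{for all }M\in\mathcal F,\ p\in\Gamma,\ q\ne o'.
\]
\end{lemma}

\begin{proof}
For $\kappa=1$ a branch costs $1$ in \eqref{matcheq}, whether or not it is matched with $c_b$. So $h(q)$ is the least cost of a matching of the spine above $q$, when $\varphi_1(c_b)$ is replaced by $0$. Write $\varphi'$ for this modification of $\varphi_1$. Then
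\begin{equation}\label{receq}
h(q^-)=\min\{h(q)+\varphi'(q),\ h(q^+)+\lambda_{q^+}-\lambda_q\},
\end{equation}
where the second term is omitted for $q=o$.

If $q$ is a site, then $\varphi'(q^+)\le\lambda_{q^+}-\lambda_q$, and so $h(q)\le h(q^-)\le h(q)+2$. It follows that $h(c_b^-)=h(c_b)$, and that $h(q^{--})=h(q)+1$ when $q^-$ is a node. Therefore
\[
1\le h(c_{b'})-h(c_b)\le\lambda_{c_b}-\lambda_{c_{b'}}-1\qquad\text{for }b<b'.
\]
This gives the assertion for entries between two branch nodes, and \eqref{receq} gives it for entries within the spine. In all other nonzero entries, $h(p)=h(q)=h(c_b)$ for some $b$. Either $q\in\{c_b,a_b^*\}$ and $\rho(q)=h(c_b)$, or $q\in\{a_b,c_b^-\}$, $\rho(q)=h(c_b)+1$ and $M_{pq}\in(x,t)$.
\end{proof}

\section{Upper and lower bounds for $Q_\g(P)$.}

We first compute the roots and residues for one sparse matrix $M_0\in\mathcal F$. We then show that their orders stay the same along a line from $M_0$ in any direction in $\mathcal F$, which gives the upper bound. Last, we exhibit a minor for $M_0$ that attains the bound.

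\subsection{The matrix $M_0$.}

Take an indeterminate $y_p$ for each spine vertex, an indeterminate $y_{pq}$ for each edge, and one further indeterminate for each step. Write $\delta_j=\delta_{p_j}$ for the indeterminate of the step that adds $p_j$, and put $\delta_p=1$ for all other vertices. Let $\K$ be the algebraic closure of $\mathsf k(y,\delta)$.

Choose a valuation $\nu$ of $\K$, trivial on $\mathsf k(y)$, such that each $\eta_j=\nu(\delta_j)$ is positive and exceeds every multiple of the $\eta_l$ of later steps. Its valuation ring $\cV$ is henselian, and so is $\cV[[x]]$. Let $\mathfrak m$ be the maximal ideal of $\cV$. We write $f\sim f'$ when $f/f'$ is a unit of $\cV[[x]]$.

\begin{definition}
The matrix $M_0$ has diagonal entries $\delta_px^{\mu_p}+y_px^\iota t$ at spine sites, $x^{\mu_p}+y_pt$ at spine nodes, and $\delta_px^{\mu_p}$ on the branches. For an edge $\{p,q\}$ with $\lambda_p>\lambda_q$, its $(q,p)$ entry is $y_{pq}$ and its $(p,q)$ entry is $\pm y_{pq}t^{\lambda_p-\lambda_q}$, with the sign that makes $M_0$ Hermitian. Its other entries are zero.
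\end{definition}

Then $M_0$ lies in $\mathcal F$ and has type $P$. Write $\chi_{\Gamma'}$ for its principal minor on $\Gamma'$. Since $\Gamma$ is a tree, $\chi_{\Gamma'}$ has one term for each tiling of $\Gamma'$, where node loops are allowed but there are no loops on the branches. Different terms involve different monomials in the $y$'s. The minor on the $b$-th branch is the linear form
\[
g_b=\delta_{a_b^*}x\pm y_{a_b^*a_b}^2\,t.
\]
For a spine site $p$, and for a tip, put
\begin{equation}\label{Eeq}
E_p=\chi_{\Gamma_p}\Big/\prod_{a_b\in\Gamma_p}g_b,\qquad E_{a_b^*}=tE_{c_b}/g_b.
\end{equation}

\begin{proposition}\label{rootprop}
The determinant $\chi_\Gamma$ is a unit of $\sS$ times $\prod_{j=1}^r(t-t_j)$, where $t_j\sim\delta_jx^{k_j}$, and $t_j-t_l\sim t_j$ for $l<j$. Let $T\to T'$ be the step that adds $p=p_j$, and put $\gamma_j=\Res_{t=t_j}G_{oo}$.
\begin{enumerate}[a.]
\item If $a_b^*\in T$ then $g_b(t_j)\sim\delta_jx$. If $a_b^*\notin T'$ then $g_b(t_j)\sim\delta_{a_b^*}x$. If $a_b^*=p$ then $\ord g_b(t_j)=1$ and $\eta_j\le\nu(\lc g_b(t_j))\le2\eta_j$.
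\item $\gamma_j\sim\delta_j^{-\lambda_p}\,x^{-\mu_p-(\lambda_p-1)k_j}\,E_p(t_j)^{-2}$, and $\ord\gamma_j=-w_j$.
\item If $j,j+1$ form a double step, then $t_{j+1}=-\bar t_j$ and $\gamma_{j+1}=-\varepsilon\bar\gamma_j$. In particular $w_{j+1}=w_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=k_j$ and substitute $t=\delta_jx^kz$ in $\chi_\Gamma$. The exponent of $x$ in the term of a tiling is its $k$-cost. The valuation of its coefficient is a constant plus
\begin{equation}\label{valeq}
\sum_{q\text{ a covered site}}\big(\eta_j-\nu(\delta_q)\big)+\eta_j\cdot\#\{\text{node loops}\}.
\end{equation}
This is least exactly when there is no node loop and the site set lies between $T$ and $T'$.

Let $\cM$ be a $k$-optimal tiling with site set $T$, chosen as in Lemma~\ref{steplem}c if $p$ is a tip. Divide $\chi_\Gamma$ by the monomial in $x$ and the $\delta$'s that occurs in the term of $\cM$. By Lemma~\ref{shiftlem}c the quotient lies in $\cV[x,z]$. By Lemma~\ref{steplem}a and the rule for ties, it reduces modulo $(\mathfrak m,x)$ to $uz^{|T|}+u'z^{|T'|}$ with $uu'\ne0$. Its one or two nonzero roots are simple, and Hensel's lemma gives the $t_j$ with the stated sizes. Since $F_1(\Gamma)=r$, the polynomial $\chi_\Gamma(0,t)$ has order $r$. So these are all the roots.

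Suppose that $p\notin\Gamma'$ and that no tile of $\cM$ joins $\Gamma'$ to its complement. Each term of $\chi_{\Gamma'}$, combined with the rest of $\cM$, gives a term of $\chi_\Gamma$ in which $p$ is uncovered. So only the site set $T$ survives the reduction, and
\begin{equation}\label{subeq}
\chi_{\Gamma'}(t_j)\sim x^{F_k(\Gamma')}\,\delta_j^{|T\cap\Gamma'|}\prod_{q\in\Gamma'\setminus T}\delta_q.
\end{equation}
This applies to $\Gamma-p$ and to $\Gamma_p$.

(a) The first two assertions are immediate, since $k=1$ if $T$ contains a tip. Let $p=a_b^*$, and put $\Gamma^1=\Gamma-\{a_b,a_b^*\}$, $\Gamma^2=\Gamma^1-c_b$. From $\chi_\Gamma(t_j)=0$ we get
\[
g_b(t_j)\,\chi_{\Gamma^1}(t_j)=\pm y_{c_ba_b}^2\,\delta_jt_j\,\chi_{\Gamma^2}(t_j).
\]
Formula \eqref{subeq} applies to $\Gamma^1$, and gives order $r-1$. The terms of $\chi_{\Gamma^2}$ have degree at least $r-1$ in $x,t$. One of them agrees with the term of $\cM$ in $\chi_{\Gamma^1}$ up to sign and the $y$'s: replace $\{c_b,c_b^-\}$ by the node loop at $c_b^-$. Also $\chi_{\Gamma^2}$ does not involve $\delta_j$, so terms of degree $r-1$ with different powers of $t$ have different valuations at $t_j$. Hence $\chi_{\Gamma^2}(t_j)$ has order $r-1$, and $\nu(\lc\chi_{\Gamma^2}(t_j))\le\nu(\lc\chi_{\Gamma^1}(t_j))$. This gives the order of $g_b(t_j)$ and the upper bound $2\eta_j$. The lower bound is clear.

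(b) By (a) the $g_b$ are invertible on $L[1/x]$. Apply Cramer's rule to the columns of $M_0$ indexed by $\Gamma_q$, or by a branch. It shows that for every site $q$
\begin{equation}\label{veq}
v_q\in\mathsf k(y)^\times\cdot E_qv_o\quad\text{in }L[1/x].
\end{equation}
Since $\bar E_p=\pm E_p$, it follows that $\Res_{t=t_j}G_{pp}\sim\gamma_jE_p(t_j)^2$. On the other hand, \eqref{subeq} gives
\[
\Res_{t=t_j}G_{pp}=\pm t_j^{-\lambda_p}\,\frac{\chi_{\Gamma-p}(t_j)}{\partial_t\chi_\Gamma(t_j)}\sim t_j^{-\lambda_p}x^{k-\mu_p}.
\]
Finally $\ord E_p(t_j)=h_k(p)$, by (a) and \eqref{subeq}.

(c) Since $\bar\chi_\Gamma=\pm\chi_\Gamma$, the series $-\bar t_j$ is a root, and it belongs to the same step. It differs from $t_j$ because $k$ is even. The relation between the residues follows from $\bar G_{oo}=\varepsilon G_{oo}$.
\end{proof}

\subsection{The upper bound.}

Put $\xi_j=t_j/x$. For $J\subset\{1,\ldots,r\}$ write $\xi_J=(\xi_j)_{j\in J}$, and let $\Delta$ denote the Vandermonde product. Two sets $J$ are in the same \emph{class} if they contain the same number of indices from each step. The function $W$ is constant on a class.

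The next lemma uses only the orders of the $t_j$ and $\gamma_j$, and the relations in Proposition~\ref{rootprop}c.

\begin{lemma}\label{signlem}
Let $\mathcal C$ be a class of $s$-element sets, and let $f$ be a symmetric polynomial in $s$ variables over $\K[[x]]$. Then
\[
\ord\sum_{J\in\mathcal C}f(\xi_J)\,\Delta(\xi_J)^2\prod_{j\in J}\gamma_j\ \ge\ -W(\mathcal C).
\]
\end{lemma}

\begin{proof}
Each summand has order at least $-W(J)-\pi(J)$, so we may assume that $\g=\fso$ and $\pi(J)>0$. For each even $k$ counted by $\pi(J)$, let a sign $\varsigma_k$ record whether we replace all $j\in J$ having $k_j=k$ by their partners in their double steps. This defines a free action of $\{\pm\}^{\pi(J)}$ on $\mathcal C$.

Fix an orbit and a monomial of $f$. Distinct even gains differ by at least two, so the corresponding terms have the form
\[
x^{-W(J)-\pi(J)}\prod_kA_k(\varsigma_k)\prod_{k<k'}\big(1+x^2A_{kk'}(\varsigma_k,\varsigma_{k'})\big),
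\]
with power series $A_k$ and $A_{kk'}$. We claim that $x$ divides $A_k(+)+A_k(-)$. If the monomial involves a $\xi_j$ with $k_j=k$, then $x$ divides both series. Otherwise, note that $k_j$ and $w_j$ are even in a double step. So the replacement negates $\lc\xi_j$ and $\lc\gamma_j$ for all the $j$ concerned, and their number is odd. This proves the claim.

Expand the last product and sum over the signs. Each factor $x^2A_{kk'}$ involves two of the signs, and each sign not so involved contributes a factor $x$. So the sum gains a factor $x^{\pi(J)}$.
\end{proof}

\begin{proposition}\label{upperprop}
Let $M_1\in\mathcal F$ and $M_\theta=M_0+\theta(M_1-M_0)$. Over the field $\K((\theta))$, the matrix $M_\theta$ has type $P$, satisfies the hypothesis of Lemma~\ref{gramlem}b, and has
\[
\sigma_s(M_\theta)\le W_s-2(d_1+\cdots+d_s),\qquad1\le s\le r.
\]
\end{proposition}

\begin{proof}
The type is $P$ because $M_\theta\in\mathcal F$ and $M_0$ has type $P$. We work over $\cO=\K[[\theta,x]]$, with $L$ the cokernel of $M_\theta$ over $\cO[[t]]$.

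\medskip\noindent{\bf Claim A.} The roots $t_j$ lift to roots of $\det M_\theta$ in $\cO$. Each $t_j$, and each $t_j-t_l$ with $l<j$, is $x^{k_j}$ times a unit.

For $k=k_j$, Lemma~\ref{detlem} shows that $x^{-F_k(\Gamma)}\det M_\theta(x,x^kz)$ lies in $\K[\theta,z][[x]]$. At $\theta=x=0$ it has the simple nonzero root $\lc t_j$. Hensel's lemma proves the claim.

\medskip
By Weierstrass preparation, $\det M_\theta$ is a unit times $\prod(t-t_j)$. Evaluation at the roots embeds $\cO[[t]]/(\det M_\theta)$ in $\cO^r$. Let $R=\cO[t/x]\subset\cO^r$. This ring is stable under the involution, it acts on $L[1/x]$, and $R[1/x]=\cO[1/x]^r$. Since $\cO^r$ is integral over $R$, an element of $R$ is a unit when all its components are units.

\medskip\noindent{\bf Claim B.} In $L[1/x]$ we have $v_p\in x^{h(p)}Rv_o$ for all $p$. Each residue $\gamma_j$ of $M_\theta$ is $x^{-w_j}$ times a unit of $\cO$.

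By Lemma~\ref{deglem}, the square matrix $\big(x^{h(p)-\rho(q)}(M_\theta)_{pq}\big)_{p\ne o,\,q\ne o'}$ has entries in $R$. Its determinant is $\pm x^{-m}C$, where $C$ is the $(o,o')$ cofactor of $M_\theta$. At $\theta=0$, $C$ is a nonzero constant times $g_1\cdots g_m$. So $x^{-m}C$ is a unit of $R$, by Proposition~\ref{rootprop}a. We can therefore solve the relations $\sum_p(M_\theta)_{pq}v_p=0$, $q\ne o'$, for the $x^{-h(p)}v_p$. This gives the first assertion.

The $(o',o)$ cofactor is $\pm t^{\lambda_o-\lambda_{o'}}\bar C$. At each root the adjugate of $M_\theta$ has rank at most one. So the product of the $(o,o)$ and $(o',o')$ cofactors equals $\pm t^{\lambda_o-\lambda_{o'}}C\bar C$, a unit of $R[1/x]$. With Claim A this shows that $\gamma_j$ is a unit of $\cO[1/x]$, that is, a power of $x$ times a unit of $\cO$. Setting $\theta=0$ identifies the power. This proves Claim B.

\medskip\noindent{\bf Claim C.} The $t^iv_o$, $i\ge0$, and the $v_{a_b^*}$ generate $L$ over $\cO$.

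By Nakayama's lemma we may set $\theta=0$. The column of $M_0$ at a spine vertex $q\neq o'$ expresses $v_{q^-}$ in terms of the vectors of $\Gamma_{q^-}$. The columns of the $b$-th branch give $v_{a_b}\in\K v_{a_b^*}$ and $g_bv_{a_b^*}\in\sS v_{c_b}$. As $\sS=\K[[x]]+g_b\sS$, the claim follows by induction down the spine.

\medskip
The relations of Proposition~\ref{rootprop}c hold for $M_\theta$, since the involution permutes the roots and the permutation can be read at $\theta=0$. So Lemma~\ref{signlem} applies over $\K((\theta))$. For $f,f'\in R$ we have
\begin{equation}\label{phieq}
\Phi(fv_o,f'v_o)=\sum_j\gamma_j\,\bar f(t_j)f'(t_j).
\end{equation}
By the Cauchy--Binet formula, an $s\times s$ minor of $\Phi$ on $Rv_o$ is a sum, over all classes, of expressions as in Lemma~\ref{signlem}. So its order is at least $-W_s$. The generators in Claim C lie in $x^iRv_o$ and in $x^{h(c_b)}Rv_o$. Any $s$ of these exponents have sum at least $d_1+\cdots+d_s$. Applying this to the rows and to the columns of a minor completes the proof.
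\end{proof}

\subsection{The lower bound.}

We return to $M_0$, and now write $R=\K[[x]][t/x]\subset\K[[x]]^r$.

\begin{proposition}\label{lowerprop}
For $1\le s\le r$, the least order of an $s\times s$ minor of $\Phi$ on $Rv_o$ is $-W_s$, and
$\sigma_s(M_0)=W_s-2(d_1+\cdots+d_s)$.
\end{proposition}

\begin{proof}
The proof of Proposition~\ref{upperprop}, with $M_1=M_0$, gives one inequality in each assertion. Let $m_0$ be the number of $b$ with $h(c_b)+b\le s$. Call a tip $a_b^*$ \emph{deep} if $b>m_0$. The integers $0,\ldots,s-m_0-1$ and $h(c_1),\ldots,h(c_{m_0})$ are a rearrangement of $d_1,\ldots,d_s$. Consider the $s$ vectors
\begin{equation}\label{testeq}
(t/x)^iv_o\quad(0\le i<s-m_0),\qquad(x/g_b)v_o\quad(1\le b\le m_0).
\end{equation}
They lie in $Rv_o$ by Proposition~\ref{rootprop}a.

\medskip\noindent{\bf Claim A.} The vector $x^{h(c_b)}(x/g_b)v_o$ lies in the image of $L$ in $L[1/x]$.

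The numerator of $E_{a_b^*}=t\chi_{\Gamma_{c_b}}/(g_1\cdots g_b)$ has $\ord_1$ equal to $h(c_b)+b$. It has the same order on the line $g_b=0$, whose slope involves an indeterminate not present in the numerator. By partial fractions,
\[
E_{a_b^*}=f_0+\sum_{l\le b}f_l/g_l,\qquad f_0\in\sS,\quad f_l\in x^{h(c_b)+1}\K[[x]],\quad\ord f_b=h(c_b)+1.
\]
The claim follows from \eqref{veq} by induction on $b$.

\medskip
It now suffices to show that the Gram determinant of \eqref{testeq} has order exactly $-W_s$. Multiplying the coefficients in \eqref{testeq} by $\prod_{b\le m_0}(g_b/x)$ gives a basis of the polynomials over $\K$ of degree less than $s$ in $t/x$. So, by \eqref{phieq} and the Cauchy--Binet formula, the Gram determinant is a nonzero constant times $\sum_{|J|=s}\Omega_J$, where
\[
\Omega_J=\prod_{j\in J}\Omega_{J,j},\qquad
\Omega_{J,j}=\gamma_j\prod_{b\le m_0}\Big(\frac{x}{g_b(t_j)}\Big)^2\prod_{l\in J,\ l<j}(\xi_j-\xi_l)^2.
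\]
If $J$ and $J'$ are in the same class then $\Omega_J\sim\Omega_{J'}$, by Proposition~\ref{rootprop}. We represent a class by the set $J$ that takes the first index from each double step that it meets only once.

\medskip\noindent{\bf Claim B.} For such a set $J$, $\nu(\lc\Omega_{J,j})$ equals $-e_j\eta_j$ plus a combination of the $\eta_l$ of later steps, where $e_j>0$.

First let $j$ be the first index of its step $T\to T'$, and put $p=p_j$. Let $T^0$ be $T$ without its deep tips. Let $\ell$ be the number of spine sites of $T$ whose level is less than $\lambda_p$. Proposition~\ref{rootprop} and \eqref{subeq} give the stated form, with
\begin{equation}\label{eeq}
e_j=(\lambda_p-2\ell)+2\big(|T^0|-\#\{l\in J\mid l<j\}-c\big).
\end{equation}
Here $c=0$ unless $p$ is a deep tip, in which case $1\le c\le2$. When $p=a_b^*$, the factor $t$ in \eqref{Eeq} accounts for the site $c_b\in T^0$.

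There are fewer than $\lambda_p/2$ site levels below $\lambda_p$, so $\lambda_p-2\ell>0$. If $T'$ has no deep tip, then $T^0=T$ and the second term of \eqref{eeq} is nonnegative. Otherwise, apply Lemma~\ref{steplem}c to the first deep tip that was added. It gives $|T^0|\ge s+1$, so the second term is again nonnegative.

In a double step, $p_{j+1}$ is a spine site below $p$ that is not in $T$. Hence $e_j>2$. If $j+1\in J$, then $e_{j+1}=e_j-2>0$ by Proposition~\ref{rootprop}c. This proves Claim B.

\medskip
Among the classes with $W=W_s$, let $\mathcal C^*$ be the one that has as many indices as possible from the first step, then from the second step, and so on. By Claim B, $\nu(\lc\Omega_J)$ is strictly smaller on $\mathcal C^*$ than on any other class with $W=W_s$.

For a class $\mathcal C$ with representative $J$, put $Z_{\mathcal C}=\sum_{J'\in\mathcal C}\Omega_{J'}/\Omega_J\in\cV[[x]]$. By Lemma~\ref{signlem}, $x^{\pi(J)}$ divides $Z_{\mathcal C}$. So a class with $W<W_s$ contributes nothing to the coefficient of $x^{-W_s}$ in $\sum\Omega_J$. A class with $W=W_s$ contributes an element of $\cV\cdot\lc\Omega_J$. The next claim therefore completes the proof.

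\medskip\noindent{\bf Claim C.} The coefficient of $x^{\pi(J)}$ in $Z_{\mathcal C^*}$ is a unit of $\cV$.

Call a double step \emph{split} if the sets in $\mathcal C^*$ meet it exactly once. Suppose that two split steps had the same gain. Moving an index from one to the other, in the two possible directions, changes $W$ by opposite amounts. Both changes must then be zero, and one of the moves contradicts the choice of $\mathcal C^*$. So for $\fso$ the number of split steps is $\pi(J)$.

If $l$ belongs to an earlier step than $j$, then $(\xi_j-\xi_l)/\xi_j\equiv1$ modulo $\mathfrak m$. Hence $Z_{\mathcal C^*}$ is congruent modulo $\mathfrak m$ to a product with one factor for each split step. Consider such a step $T\to T\cup\{p,p'\}$, with $p=p_j$ the higher site, and substitute $t=\delta_jx^{k_j}z$. By \eqref{valeq}, after we remove factors independent of $z$ and reduce modulo $\mathfrak m$, the polynomials $\chi_\Gamma$, $\chi_{\Gamma-p}$, $\chi_{\Gamma_p}$, $g_b$ become
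\[
z^{|T|}\big(1+(\alpha+\beta)z+\zeta z^2\big),\qquad z^{|T|}(1+\beta z),\qquad z^{|T\cap\Gamma_p|},\qquad1.
\]
Here $\alpha,\beta,\zeta$ are power series in $x$ that come from the site sets $T\cup\{p\}$, $T\cup\{p'\}$, $T\cup\{p,p'\}$. The series $\zeta$ is a unit. Since $\mu_p=\mu_{p'}=k_j$,
\[
\alpha\equiv(y_p+\alpha_1)x,\qquad\beta\equiv(y_{p'}+\beta_1)x\pmod{x^2},
\]
where $\alpha_1,\beta_1\in\mathsf k(y)$ involve neither $y_p$ nor $y_{p'}$.

By the formula for $\gamma_j$ in the proof of Proposition~\ref{rootprop}b, the factor of this step is a unit times the sum of the residues of
\[
z^{-e_j}\,\frac{1+\beta z}{1+(\alpha+\beta)z+\zeta z^2}
\]
at its two nonzero poles. Since $e_j>0$, this sum is minus the residue at $z=0$. By \eqref{eeq}, $e_j\equiv\lambda_p\pmod2$. For $\fsp$ we have $e_j=2i+1$, and the residue at zero is $(-\zeta)^i$ modulo $x$, a unit. For $\fso$ we have $e_j=2i$, and the residue at zero is
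\[
-(-\zeta)^{i-1}\big(i\alpha+(i-1)\beta\big)\pmod{x^2}.
\]
This has order exactly one, because $i$ and $i-1$ do not both vanish in $\mathsf k$. This proves Claim C and the Proposition.
\end{proof}

\begin{theorem}\label{mainthm}
Let $\g$ be $\fgl_n$, $\fsp_n$ or $\fso_n$, with $\operatorname{char}\mathsf k\ne2$ in the last two cases. The parts of $Q_\g(P)$ are the positive terms of the weakly decreasing sequence $q_s=W_s-W_{s-1}-2d_s$, $1\le s\le r$.
\end{theorem}

\begin{proof}
By Proposition~\ref{lowerprop} and Lemma~\ref{gramlem}b, the sequence decreases weakly and its positive terms form $Q(M_0)$. Take $M_1$ as in Proposition~\ref{normalprop}. The sum of the first $s$ parts of $Q(M)$ is the largest of $\sigma_0(M),\ldots,\sigma_s(M)$. So Proposition~\ref{upperprop} gives $Q(M_\theta)\le Q(M_0)$. Since $M_1$ is a specialization of $M_\theta$, we obtain with Lemma~\ref{gramlem}a
\[
Q_\g(P)=Q(M_1)\le Q(M_\theta)\le Q(M_0)\le Q_\g(P).\qedhere
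\]
\end{proof}

\begin{corollary}\label{idemcor}
The maps $Q_{\fsp}$ and $Q_{\fso}$ are idempotent. The image of $Q_{\fsp}$ consists of the partitions into even parts, each occurring at most twice. The image of $Q_{\fso}$ consists of the partitions into odd parts, each occurring at most twice.
\end{corollary}

\begin{proof}
For $\fsp$ every $w_j$ is even, so every $q_s$ is even. For $\fso$ we have $w_j\equiv k_j\pmod2$, and $\pi(J)$ has the parity of the number of $j\in J$ with $k_j$ even. So $W(J)\equiv|J|\pmod2$, and every $q_s$ is odd.

By Proposition~\ref{lowerprop} and the Smith normal form of $\Phi$ on $Rv_o$, the differences $W_s-W_{s-1}$ decrease weakly. The $h(c_b)$ are distinct, so $d_{s+2}>d_s$. Hence $q_s>q_{s+2}$, and $Q_\g(P)$ has the stated form.

For the converse we use \cite[Theorem 2.1]{Pan}: in characteristic zero an orbit is self-large if and only if, in the grading of the centralizer defined by an $\mathfrak{sl}_2$-triple, the part of degree zero is toral and the part of degree one vanishes. For a partition of the stated form, the part of degree zero is a product of copies of $\fso_1$ and $\fso_2$, and the grading is even. So the partition is fixed by $Q_\g$ in characteristic zero. By Theorem~\ref{mainthm} the same holds in odd characteristic.
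\end{proof}

\begin{example}\label{finalex}
In the table, a spine site is named by its level, and a tip by its level with a star.
{\small
\[
\begin{array}{c|l|l|l|l|l|l|l}
\g&P&(p_j)&(k_j)&(w_j)&(W_s)&(d_s)&Q_\g(P)\\\hline
\fgl&(5,4,3^2,2,1)&3,5,1&3,2,1&12,9,5&12,19,24&0,1,2&(12,5,1)\\
\fsp&(3^2)&3,5&1,1&4,4&4,8&0,1&(4,2)\\
\fso&(3^2)&4,4^*&1,1&3,3&3,6&0,0&(3,3)\\
\fso&(4^2)&4,6&1,1&5,5&5,10&0,1&(5,3)\\
\fso&(5,1^3)&2,6&3,1&5,5&5,10&0,1&(5,3)\\
\fso&(7^2,4^2,2^2)&4,2,8,8^*&2,2,1,1&10,10,7,7&9,18,25,32&0,0,1,2&(9,9,5,3)
\end{array}
\]}
The first row agrees with the value of $\lambda_U(\mathcal D_P)$ computed in \cite{IK}. The orbits $(4^2)$ and $(5,1^3)$ of $\fso_8$ are related by triality, which fixes the orbit $(5,3)$. The last row has both a branch and a double step.
\end{example}

\begin{remark}[The field $\mathsf k$]
By Theorem~\ref{mainthm}, $Q_\g(P)$ is the same in every characteristic that we allow, and the resulting partition does not depend on the choices in Definition~\ref{datadef}. For $\fgl_n$ the theorem holds over any infinite field, which is the setting of \cite{IK}, because the rational points of $\mathcal N_B$ are then dense.
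\end{remark}

\end{document}
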